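\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\CO{{\mathcal O}}
\newcommand\al{{\alpha}}
\newcommand\om{{\omega}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\rk{\operatorname{rank}}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Hermitian forms via traces and deformation]{Hermitian forms for graded Hecke algebras via traces and deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barbasch and Ciubotaru that a simple graded Hecke algebra module with real central character has a $\bullet$-invariant hermitian form, which in geometric type is definite on the lowest $W$-types.
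\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:1}

This paper contains a new proof of the main theorem of Barbasch and Ciubotaru \cite{BC1} on hermitian forms for modules over a graded affine Hecke algebra $\bH$. We recall the theorem and its known proof, and then describe ours.

\subsection{} Let $\bullet$ be the star operation of $\bH$ which fixes the real polynomial generators and inverts the elements of the Weyl group $W$. It is the counterpart of the compact star operation in the unitarity algorithm \cite{ALTV} for real groups. The theorem has two parts.
\begin{enumerate}
\item[(A)] For arbitrary real parameters, a simple $\bH$-module with real central character carries a nondegenerate $\bullet$-invariant hermitian form (Theorem \ref{t:existence}).
\item[(B)] If $\bH$ is of geometric type, the sign of this form can be chosen so that it is positive definite on the isotypic components of all the lowest $W$-types at once (Theorem \ref{t:lwt}).
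\end{enumerate}
See \cite[section 1.1, Corollaries 4.3.2 and 5.3.3]{BC1}, and the summary in \cite[section 1]{BC2}.

The known route to (A) is to show that a simple module is determined by its weights; see \cite[Theorem 5.5]{EM}, \cite[Proposition 4.3.1]{BC1}, \cite[Lemma 2.5]{Ch} and, most recently, \cite{Ma}. In \cite{BC1,Ma} this rests on the Langlands classification, the Iwahori--Matsumoto involution and an irreducibility theorem for principal series, and it requires nonzero parameters. For (B), the argument of \cite[sections 3 and 5]{BC1} computes the hermitian dual of an induced module, builds a form from intertwining operators, diagonalizes it, and evaluates its signature at infinity. We know of no other proof of (B).

\subsection{} Our proof of (A) uses only the defining relations and linear algebra. Modulo commutators, $\bH$ is spanned by products $t_w\om^n$ whose two factors commute. The eigenvalues of $t_w$ are roots of unity and those of $\om$ are real, so $\bullet$ conjugates the trace of such a product. Hence a simple module with real central character has the same character as its hermitian dual. The spanning statement is a weak form of a theorem of Ciubotaru and He \cite{CH}, and we prove it by their filtration method. Identifying a dual by testing traces against an anti-involution is an idea of Gelfand and Kazhdan \cite{GK}.

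For (B) we let the parameter of the algebra tend to zero, where every simple module with real weights is unitary. Part (A) supplies a form at each point of the deformation, and compactness shows that definiteness is preserved. No form has to be computed. Up to rescaling, this limit is the passage to infinity of \cite[section 5.2]{BC1}, and following signatures along a family goes back to \cite{Vo}. Like \cite{BC1}, we quote the geometric classification of $\bH$-modules, by which lowest $W$-types are defined. The facts we need are listed in Theorem \ref{t:geom}; none of them concerns hermitian forms.

We do not treat the other results of \cite{BC1}, namely the explicit formulas for induced forms, the results on weights (including the criterion for nonreal central characters), and those on hermitian Kazhdan--Lusztig polynomials.

\section{Preliminaries: the star operation}\label{sec:2}

\subsection{Graded affine Hecke algebra}
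Let $(V,R,V^\vee,R^\vee)$ be a reduced real root system, with pairing $(~,~):V\times V^\vee\to\bR$, simple roots $\Pi$ and Weyl group $W$. It need not be crystallographic or semisimple. Let $k:\Pi\to\bR$ take equal values on $W$-conjugate roots.

\begin{definition}[\cite{L3}]
The algebra $\bH=\bH(k)$ is the vector space $\bC[W]\otimes S(V_\bC)$, in which $\bC[W]=\bigoplus_w\bC t_w$ and $S(V_\bC)$ are subalgebras and
\begin{equation}\label{e:rel}
\om\, t_{s_\al}=t_{s_\al}\,s_\al(\om)+k_\al(\om,\al^\vee),\qquad \om\in V,\ \al\in\Pi.
\end{equation}
\end{definition}

By induction on the length of $x\in W$,
\begin{equation}\label{e:comm}
\om\, t_x-t_x\,x^{-1}(\om)\ \text{ lies in $\bC[W]$ and depends linearly on $k$.}
\end{equation}
For real $r\ne0$, rescaling gives an isomorphism
\begin{equation}\label{e:scale}
\bH(rk)\to\bH(k),\qquad t_w\mapsto t_w,\quad \om\mapsto r\om.
\end{equation}

We say that a finite dimensional module has \emph{real weights} if every $\om\in V$ acts on it with real eigenvalues. Simple modules are finite dimensional, and their weights lie in the $W$-orbit in $V_\bC^\vee$ given by the central character. So a simple module has real central character exactly when it has real weights.

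\subsection{Invariant forms}
The conjugate linear anti-involution $\bullet$ of $\bH$ is defined by
\[
t_w^\bullet=t_{w^{-1}}\quad(w\in W),\qquad \om^\bullet=\om\quad(\om\in V).
\]
It commutes with (\ref{e:scale}). A sesquilinear form $B$ on a module, linear in its first variable, is \emph{invariant} if $B(ax,y)=B(x,a^\bullet y)$ for all $a\in\bH$.

\begin{remark}\label{r:schur}
On a finite dimensional simple module over any complex algebra with a star operation, a nonzero invariant hermitian form is nondegenerate, because its radical is a submodule. By Schur's lemma it is unique up to a real scalar.
\end{remark}

\section{Invariant hermitian forms and traces}\label{sec:3}

This section proves (A). The parameter function $k$ is arbitrary.

\subsection{A spanning set modulo commutators}

\begin{lemma}[cf.\ \cite{CH}]\label{l:span}
The algebra $\bH$ is spanned by the commutators together with the elements $t_w\om^n$, where $w\in W$, $\om\in V$, $n\ge0$ and $t_w\om=\om t_w$.
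\end{lemma}

\begin{proof}
Let $N$ be this span, and let $F_n$ be the span of the elements $t_wf$ with $\deg f\le n$. Taking $\om=0$ and $n=0$ shows $F_0\subset N$. Suppose that $n\ge1$ and $F_{n-1}\subset N$, and fix $w\in W$. For $v\in V$ and $f\in S^{n-1}(V_\bC)$, (\ref{e:comm}) gives
\[
[v,t_wf]\equiv t_w\,(w^{-1}v-v)\,f\pmod{F_{n-1}},
\]
so the right side lies in $N$. Now $V=V^w\oplus(w^{-1}-1)V$, and $S^n(V^w_\bC)$ is spanned by the powers $\om^n$ with $\om\in V^w$. It is therefore enough to show that $t_w\om^n\in N$ when $w\om=\om$.

Choose $x\in W$ such that $\om'=x\om$ is dominant, and put $w'=xwx^{-1}$. Modulo commutators and $F_{n-1}$,
\[
t_w\om^n\equiv t_x\,t_w\om^n\,t_x^{-1}\equiv t_{w'}(\om')^n.
\]
Since $w'$ fixes the dominant vector $\om'$, it is a product of simple reflections $s_\al$ with $(\om',\al^\vee)=0$ \cite[Theorem 1.12]{Hu}. By (\ref{e:rel}), each of these $t_{s_\al}$ commutes with $\om'$. Thus $t_{w'}(\om')^n\in N$.
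\end{proof}

\subsection{Existence of the form}

\begin{theorem}\label{t:existence}
Every simple $\bH$-module $(\pi,L)$ with real central character has a nondegenerate invariant hermitian form, unique up to a real scalar.
\end{theorem}

\begin{proof}
Let $L^h$ be the space of conjugate linear functionals on $L$, with the action $(af)(y)=f(a^\bullet y)$. It is a simple module with character $a\mapsto\overline{\tr\pi(a^\bullet)}$. We claim that
\begin{equation}\label{e:trace}
\overline{\tr\pi(a^\bullet)}=\tr\pi(a),\qquad a\in\bH.
\end{equation}
Both sides are linear in $a$ and vanish on commutators. By Lemma \ref{l:span} we may take $a=t_w\om^n$ with $t_w\om=\om t_w$. Triangularize $\pi(t_w)$ and $\pi(\om)$ simultaneously. Their diagonal entries $\zeta_i$ and $\lambda_i$ satisfy $|\zeta_i|=1$ and $\lambda_i\in\bR$. Since $a^\bullet=\om^nt_w^{-1}$, both sides of (\ref{e:trace}) equal $\sum_i\zeta_i\lambda_i^n$.

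Finite dimensional simple modules with the same character are isomorphic. So $L\cong L^h$, which means that $L$ has a nonzero invariant sesquilinear form $B$. The form $B'(x,y)=\overline{B(y,x)}$ is also invariant. The forms $B+B'$ and $\sqrt{-1}\,(B-B')$ are hermitian, and one of them is nonzero. Remark \ref{r:schur} finishes the proof.
\end{proof}

\section{Signature on lowest $W$-types}\label{sec:4}

We first prove a criterion for definiteness which holds for all parameters. We then check its hypothesis for the lowest $W$-types of a standard module, and this gives (B).

\subsection{Deforming the parameter to zero}
Fix a set of irreducible $W$-modules, and let $p\in\bC[W]$ be the sum of their central idempotents. Then $p^\bullet=p$, and for any module $X$ the space $pX$ is the sum of the corresponding isotypic components. Composition factors are always counted with multiplicity.

\begin{proposition}\label{p:deform}
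Let $E$ be a finite dimensional $W$-module. For each $r\in[0,1]$, let $X_r=(\pi_r,E)$ be an $\bH(rk)$-module with real weights which extends the action of $W$. Suppose that
\begin{enumerate}
\item $\pi_r(\om)$ is continuous in $r$ for every $\om\in V$;
\item each $X_r$ has exactly one composition factor $L_r$ with $pL_r\neq0$.
\end{enumerate}
Then the invariant hermitian form of $L_1$ is definite on $pL_1$.
\end{proposition}

\begin{proof}
By (2), $pE\cong pL_r$ as modules over $p\,\bH(rk)\,p$. This module is simple, because $p\,\bH(rk)\,x=pL_r$ for every nonzero $x\in pL_r$. Call a hermitian form $B$ on $pE$ \emph{$r$-invariant} if
\[
B(p\,\pi_r(a)x,y)=B(x,p\,\pi_r(a^\bullet)y),\qquad a\in\bH(rk),\quad x,y\in pE.
\]
It suffices to test the monomials $a=t_w\om_1\cdots\om_m$, so by (1) this is a closed condition on the pair $(r,B)$. Theorem \ref{t:existence} gives a nondegenerate form on $L_r$, for which $pL_r$ is orthogonal to $(1-p)L_r$. Its restriction to $pL_r$ is therefore a nonzero $r$-invariant form. By Remark \ref{r:schur}, the nonzero $r$-invariant forms are nondegenerate and proportional to one another.

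Fix a norm on the space of hermitian forms on $pE$. Let $K$ be the compact set of pairs $(r,B)$ such that $B$ is $r$-invariant of norm one. The signature is locally constant on nondegenerate forms, so $K$ is the union of two closed subsets, according as $B$ is definite or indefinite. Their projections to $[0,1]$ are closed, they cover $[0,1]$ by existence, and they are disjoint by proportionality. Hence one of them is empty, and it remains to see that the form of $L_0$ is definite.

In $\bH(0)$ we have $t_w\om t_w^{-1}=w(\om)$, so $W$ permutes the common eigenspaces of $V$ in $L_0$. Their sum is a nonzero submodule, hence all of $L_0$. Choose an inner product which makes them orthogonal, and average it over $W$. They remain orthogonal and the eigenvalues are real, so every $\om\in V$ is self-adjoint. This inner product is therefore invariant.
\end{proof}

\subsection{Lowest $W$-types}
Let $G$ be a complex connected reductive group with Lie algebra $\fg$. Fix a Levi subgroup $M_0$ and a cuspidal local system on a nilpotent orbit in its Lie algebra $\fm_0$. Lusztig \cite{L2} attaches to these data a root system and integers $c_\al\ge2$. Here $V^\vee_\bC$ is the center of $\fm_0$, its real form $V^\vee$ is spanned by cocharacters, and $W=N_G(M_0)/M_0$. The algebra $\bH(k)$ is of \emph{geometric type} if it arises in this way with $k$ a nonzero real multiple of $c$. Equal parameters occur when $M_0$ is a torus. By (\ref{e:scale}) we may assume that $k=c$.

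We follow the conventions of \cite{L5}. Those of \cite{BC1} differ by the automorphism $t_{s_\al}\mapsto-t_{s_\al}$, $\om\mapsto-\om$, which commutes with $\bullet$ and so does not affect (B).

The standard module $X(s,e,\psi)$ is the module $E_{e,s,1,\psi}$ of \cite[1.14]{L5}. Here $s\in\fg$ is semisimple, $e\in\fg$ is nilpotent, and $[s,e]=2e$. The parameter $\psi$ is an irreducible representation of the component group $A(s,e)$ of $Z_G(s,e)$ for which the module is nonzero. The generalized Springer correspondence \cite{L1} assigns to every irreducible $W$-module $\mu$ a nilpotent orbit $\CO(\mu)\subset\fg$.

\begin{definition}[\cite{BM,Ci}]
A \emph{lowest $W$-type} of $X(s,e,\psi)$, or of its simple quotient, is a $W$-type $\mu$ of $X(s,e,\psi)$ with $\CO(\mu)=G\cdot e$.
\end{definition}

Let $\nu\in V^\vee$ be antidominant, and put $M=Z_G(\nu)$, with Lie algebra $\fm$. The stabilizer $W_M$ of $\nu$ is generated by simple reflections. The subalgebra $\bH_M=\bC[W_M]\otimes S(V_\bC)$ is the algebra of geometric type attached to $M$, and we write $X_M$ for its standard modules. If $\sigma$ is an $\bH_M$-module, $\sigma\otimes\bC_\nu$ denotes its twist in which $\om$ acts by $\sigma(\om)+(\om,\nu)$.

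\begin{theorem}[\cite{KL,L1,L2,L4,L5}]\label{t:geom}\
\begin{enumerate}
\item[(i)] Every $W$-type $\mu$ of $X(s,e,\psi)$ satisfies $e\in\overline{\CO(\mu)}$, and at least one of them is lowest.
\item[(ii)] The module $X(s,e,\psi)$ has a unique simple quotient $L(s,e,\psi)$, and every simple module is such a quotient. The kernel of the quotient map contains no lowest $W$-type of $X(s,e,\psi)$.
\item[(iii)] If $(e,h,f)$ is an $\mathfrak{sl}_2$-triple, then $X(h,e,\psi)$ has exactly one lowest $W$-type, and it has multiplicity one. Every irreducible $W$-module is the lowest $W$-type of some module of this kind.
\item[(iv)] Let $\nu$ and $M$ be as above, and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fm$. Then $A(h+\nu,e)$ is identified with the group $A_M(h,e)$ formed in $M$, and
\[
X(h+\nu,e,\psi)\cong\bH\otimes_{\bH_M}\bigl(X_M(h,e,\psi)\otimes\bC_\nu\bigr).
\]
Up to isomorphism, these are exactly the standard modules with real central character.
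\end{enumerate}
\end{theorem}

Parts (i) and (iii) describe the $W$-structure of standard modules through the generalized Springer correspondence, and (ii) is the classification \cite{L4}, \cite[Theorem 1.15]{L5}. These are assembled for all algebras of geometric type in \cite[section 3]{Ci}. Part (iv) is the induction theorem \cite[Corollary 1.18]{L5}; for the component groups and the normal form $s=h+\nu$, see \cite[3.5--3.7 and Appendix]{AMS}. The hypothesis of the induction theorem holds because $\nu$ is antidominant: $\ad(h+\nu)-2$ has only negative eigenvalues on the cokernel of $\ad e$ in the nilradical of the standard parabolic subalgebra with Levi factor $\fm$.

\subsection{Degeneration of a standard module}
Fix $X(h+\nu,e,\psi)$ as in Theorem \ref{t:geom}(iv), and write $(\sigma,U)=X_M(h,e,\psi)$. Since $W_M$ fixes $\nu$, for each $r\in[0,1]$ the formulas
\[
t_w\mapsto\sigma(t_w)\quad(w\in W_M),\qquad \om\mapsto r\sigma(\om)+(\om,\nu)\quad(\om\in V)
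\]
define an $\bH_M(rk)$-module $U_r$ on the space $U$. Set
\begin{equation}\label{e:family}
X_r=\bH(rk)\otimes_{\bH_M(rk)}U_r.
\end{equation}
The underlying $W$-module is $E=\bC[W]\otimes_{\bC[W_M]}U$ for all $r$. By (\ref{e:comm}), each $\om\in V$ acts on $E$ by a polynomial in $r$ of degree at most one. Moreover:
\begin{enumerate}
\item[(a)] for $r>0$, (\ref{e:scale}) and Theorem \ref{t:geom}(iv) identify $X_r$ with $X(h+\nu/r,e,\psi)$;
\item[(b)] for $r=0$, the element $\om$ acts on $t_x\otimes U$ by the scalar $(\om,x\nu)$.
\end{enumerate}
In particular, every $X_r$ has real weights. Let $p$ be the sum of the central idempotents of all irreducible $W$-modules $\mu$ with $\CO(\mu)=G\cdot e$. Then $pE\neq0$ by Theorem \ref{t:geom}(i).

\begin{lemma}\label{l:onefactor}
For each $r\in[0,1]$, exactly one composition factor of $X_r$ is not annihilated by $p$.
\end{lemma}

\begin{proof}
For $r>0$ this follows from (a) and Theorem \ref{t:geom}(ii).

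Let $r=0$. Decompose $U=\mu_0\oplus\dots\oplus\mu_m$ into irreducible $W_M$-modules, with $\mu_0$ the lowest $W_M$-type. By (b), $X_0$ is the direct sum of the submodules $I_j=\bC[W]\otimes_{\bC[W_M]}\mu_j$. Each $I_j$ is simple. Indeed, the spaces $t_x\otimes\mu_j$, for $x\in W/W_M$, have distinct weights and are permuted transitively by $W$. So a nonzero submodule meets $1\otimes\mu_j$, hence contains it, and hence equals $I_j$.

It remains to show that $pI_j=0$ for $j\ge1$. By Theorem \ref{t:geom}(i) and (iii) for $M$, the module $\mu_j$ occurs in some $X_M(h',e',\psi')$, where $(e',h',f')$ is a triple in $\fm$ and
\[
e\in\overline{M\cdot e'}\setminus M\cdot e'.
\]
By (iv), $I_j$ embeds as a $W$-module in $X(h'+\nu,e',\psi')$. By (i), every $W$-type $\mu$ of $I_j$ then satisfies $\dim\CO(\mu)\ge\dim G\cdot e'$. For $y\in\fm$, the decomposition $\fg=\fm\oplus[\nu,\fg]$ gives
\[
\dim G\cdot y=\dim M\cdot y+\rk\bigl(\ad y|_{[\nu,\fg]}\bigr).
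\]
On passing from $y=e'$ to $y=e$, the first term on the right drops strictly, and the second cannot increase, by semicontinuity of the rank. Hence $\dim\CO(\mu)>\dim G\cdot e$, and $pI_j=0$.
\end{proof}

\begin{theorem}\label{t:lwt}
Suppose that $\bH$ is of geometric type, and let $L$ be a simple $\bH$-module with real central character. Then $L$ has an invariant hermitian form which is positive definite on the sum of the isotypic components of its lowest $W$-types. This form is nondegenerate and unique up to a positive scalar.
\end{theorem}

\begin{proof}
By Theorem \ref{t:geom}(ii) and (iv), $L=L(h+\nu,e,\psi)$ with $\nu$, $h$, $e$, $\psi$ as above. By Lemma \ref{l:onefactor}, the family (\ref{e:family}) satisfies the hypotheses of Proposition \ref{p:deform}, and $L_1=L$. So the form of Theorem \ref{t:existence} is definite on $pL$, which is the sum of the isotypic components of the lowest $W$-types. Since $pL\neq0$, positivity on $pL$ fixes the sign of the form.
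\end{proof}

\begin{remark}
By Theorem \ref{t:geom}(ii), the map $pX(s,e,\psi)\to pL(s,e,\psi)$ is bijective. The pullback of the form is therefore positive definite on the lowest $W$-types of the standard module as well, as stated in \cite[Corollary 5.3.3]{BC1}.
\end{remark}

\end{document}
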